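\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inp}[1]{\left\langle#1\right\rangle}
\newcommand{\roo}[2]{|#1\rangle \langle#2|}
\newcommand{\sg}[1]{(#1(t))_{t \geq 0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathfrak{H}}
\newcommand{\Kb}{\mathfrak{K}}
\newcommand{\Ts}{\mathfrak{T}_s}
\newcommand{\loph}{\mathcal{L}(\Hb)}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gt}{\tilde{G}}
\newcommand{\Rt}{\tilde{R}}
\newcommand{\Vt}{\tilde{V}}
\newcommand{\ld}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\labelenumi}{(\roman{enumi})}
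\numberwithin{equation}{section}

\begin{document}

\title[Exit Boundaries in Honesty Theory]{Exit Boundaries in Honesty Theory and Applications in Quantum Dynamical Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Kato's Perturbation Theorem on abstract state spaces, dishonesty is known to be equivalent to the existence of several substochastic semigroups whose generators extend $A+B$. We determine these semigroups. In general, they are exactly the strong limits of semigroups which return the escaping mass at once. When $A+B$ has finite defect, we give a resolvent formula for all of them and decide when two sets of parameters yield the same semigroup. No lattice structure is assumed. As applications, we obtain all quantum dynamical semigroups solving a Lindblad equation of finite defect, and all CP-flows over a finite-dimensional Hilbert space.
\end{abstract}

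\maketitle

\section{Introduction}

The starting point of this paper is a uniqueness theorem in honesty theory. Let $A$ generate a substochastic semigroup and let $B$ be a positive operator which restores at most the mass that $A$ removes. Kato's Perturbation Theorem, proved for $\ell^1$ in \cite{K} and for abstract state spaces in \cite{ALM}, provides a minimal substochastic semigroup whose generator $G$ extends $A+B$. This semigroup may lose mass which $A+B$ does not account for, and it is then called dishonest. Wong \cite{W} proved that an honest semigroup is the only substochastic semigroup generated by an extension of $A+B$, whereas in the dishonest case there are infinitely many. The extensions exhibited in \cite{W} are rank one perturbations of $G$ with domain $D(G)$. Our aim is to find all of them.

On $\ell^1$ this is the construction problem for the backward Kolmogorov equations, which goes back to Feller \cite{Fe}. Reuter \cite{R} solved it for chains with one exit, and Williams \cite{Wi}, Chung \cite{Ch} and Dynkin \cite{Dy} treated finitely many exits. These solutions handle the exits one at a time. In an abstract state space there may be no exit points to speak of. For a Lindblad equation, the mass which escapes can carry a quantum state with it.

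Less is known in the non-commutative setting. Holevo \cite{Ho} and Siemon, Holevo and Werner \cite{SHW} study particular non-minimal solutions of Lindblad equations, obtained by reinserting the escaped mass. The closest structural results concern CP-flows, which Powers \cite{P} encoded by boundary weight maps subject to a nonlinear positivity condition. Over a finite-dimensional Hilbert space, Jankowski, Markiewicz and Powers \cite{JMP2} constructed and classified the $q$-pure flows, that is, those whose flow subordinates are totally ordered.

In Section \ref{S-Bdy} we attach to $A$ and $B$ a second abstract state space $Z$, the exit boundary. Its dimension is the defect $\dim\ker(\ld-(A+B)^*)$, and honesty is the case $Z=\{0\}$. Section \ref{S-Cont} contains the main results. Theorem \ref{T-Approx} needs no hypothesis beyond those of Kato's Theorem. It identifies the substochastic semigroups generated by extensions of $A+B$ with the strong limits of an explicit family. Theorem \ref{T-Main} gives a complete list when the defect is finite, and for arbitrary defect it lists every extension whose resolvent differs from that of $G$ by an operator of finite rank. The parameters are subject only to linear conditions once a first pair $(c,P)$ has been chosen. It also turns out that the family in \cite{W} is incomplete for every dishonest semigroup.

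In Sections \ref{S-Q} and \ref{S-App} we add complete positivity. We find all solutions of a Lindblad equation of finite defect, and all CP-flows over $\C^p$, with no assumption on purity or index. One of the free parameters is a second Lindblad generator, which acts on the boundary. For infinite defect we do not obtain a list of this kind. Our final example shows that such a list would have to include the generators of all contractive quantum dynamical semigroups on an infinite-dimensional Hilbert space.

\section{Kato's Theorem and Exit Boundaries in Abstract State Spaces}\label{S-Bdy}

We first fix terminology. An abstract state space is a real Banach space $X$ with a closed generating cone $X_+$ on which the norm is additive. On any such space, $\Psi$ denotes the linear functional which agrees with the norm on the cone. We always use the equivalent norm
\[\inf\{\norm{u_1}+\norm{u_2}: u=u_1-u_2,\ u_1,u_2\in X_+\},\]
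which is unchanged on $X_+$. Then $\norm{\Psi}\leq 1$, and the norm of a positive operator can be computed on the cone. A positive contraction is called substochastic. By additivity of the norm, bounded monotone families in $X_+$ converge. Semigroups on abstract state spaces are assumed to be strongly continuous.

\begin{thm}\label{T-Kato}\cite[Theorem 2.1]{ALM}
Let $A$ generate a substochastic semigroup on an abstract state space $X$. Let $B:D(A)\to X$ be positive, with $\inp{\Psi,(A+B)u}\leq 0$ for $u\in D(A)\cap X_+$. Then an extension $G$ of $A+B$ generates a substochastic semigroup, and
\begin{equation}\label{E-Series}
R(\ld,G)u=\sum_{k=0}^\infty R(\ld,A)T_\ld^k u,\qquad T_\ld:=BR(\ld,A),
\end{equation}
for all $\ld>0$ and $u\in X$.
\end{thm}

The semigroup generated by $G$ is honest if and only if $G=\ov{A+B}$ (see \cite{ALM} or \cite[Theorem 2.4]{W}), and this may serve here as the definition. The theorem that we will strengthen is the following.

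\begin{thm}\label{T-Wong}\cite[Theorem 3.3 and its proof]{W}
In the honest case, $G$ is the only extension of $A+B$ which generates a substochastic semigroup. In the dishonest case, there are infinitely many such extensions with domain $D(G)$.
\end{thm}

Our arguments will be applied to several generators, so we isolate the structure they use. Let $G$ generate any substochastic semigroup on $X$, and write $R_\ld=R(\ld,G)$.

\begin{defn}\label{D-Bdy}
An exit boundary for $G$ is an abstract state space $Z$ with a linear map $\gamma:D(G)\to Z$ such that the operators $H_\ld:=\gamma R_\ld$, $\ld>0$, are positive and satisfy the following conditions.
\begin{itemize}
\item[(B1)] $\ld\norm{R_\ld u}+\norm{H_\ld u}\leq\norm{u}$ for all $u\in X_+$ and $\ld>0$.
\item[(B2)] For every $\xi\in Z_+$ there is a sequence $(u_n)$ in $X_+$ with $\norm{u_n}\to\norm{\xi}$, $R_1u_n\to 0$ and $H_1u_n\to\xi$.
\end{itemize}
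A continuation is a substochastic semigroup whose generator extends $G|_{\ker\gamma}$.
\end{defn}

One may think of $\gamma u$ as the flux leaving $X$ in the state $u$. Condition (B2) says that every boundary state can be approached from inside.

Put $\Gamma_{\ld\mu}=I+(\mu-\ld)R_\ld$. The resolvent equation gives $\Gamma_{\ld\mu}\Gamma_{\mu\nu}=\Gamma_{\ld\nu}$, $R_\mu\Gamma_{\ld\mu}=R_\ld$ and
\begin{equation}\label{E-H}
H_\ld-H_\mu=(\mu-\ld)H_\ld R_\mu.
\end{equation}
Conversely, any family satisfying \eqref{E-H} has the form $\gamma R_\ld$, with $\gamma=H_1(1-G)$.

We note some consequences. The sequence in (B2) satisfies $R_\ld u_n\to 0$ and $H_\ld u_n\to\xi$ for every $\ld$. Thus $H_\ld$ maps the unit ball of $X$ onto a dense subset of that of $Z$, and so it is surjective. As $\ld\to\infty$, we have $H_\ld=H_1\Gamma_{\ld 1}\to 0$ strongly. Finally, (B1) implies
\begin{equation}\label{E-Mass}
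\ld\norm{\Gamma_{\ld\mu}v}+(\mu-\ld)\norm{H_\ld v}\leq\mu\norm{v},\qquad v\in X_+,\ \mu\geq\ld.
\end{equation}

\begin{prop}\label{P-Kato}
In the setting of Theorem \ref{T-Kato}, let $Z=X/\ov{\Img(I-T_1)}$, with quotient map $H_1$ and cone $Z_+=\ov{H_1X_+}$. Put $\gamma=H_1(1-G)$. Then $(Z,\gamma)$ is an exit boundary for $G$, and $G|_{\ker\gamma}=\ov{A+B}$. In particular, the continuations are exactly the substochastic semigroups whose generators extend $A+B$.
\end{prop}

\begin{proof}
Let $u\in X_+$. The hypothesis on $A+B$, applied to $R(\ld,A)u$, reads $\ld\norm{R(\ld,A)u}+\norm{T_\ld u}\leq\norm{u}$. Iterating and using \eqref{E-Series}, we get
\begin{equation}\label{E-Tel}
\ld\norm{R_\ld u}+\lim_n\norm{T_\ld^nu}\leq\norm{u}.
\end{equation}
The functional $v\mapsto\lim_n\inp{\Psi,T_1^nv}$ has norm at most one and vanishes on $\Img(I-T_1)$. So it equals $\psi H_1$ for some $\psi\in Z^*$ with $\norm{\psi}\leq1$. Since $H_1=H_1T_1^n$,
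\[\inp{\psi,H_1u}\leq\norm{H_1u}\leq\lim_n\norm{T_1^nu}=\inp{\psi,H_1u}.\]
Hence the norm agrees with $\psi$ on $Z_+$, and $Z$ is an abstract state space. For $\xi=H_1u$, the sequence $u_n=T_1^nu$ satisfies (B2), because $R_1u_n$ is a tail of the series \eqref{E-Series}. A diagonal argument gives (B2) for all $\xi\in Z_+$.

Next, $I-T_\ld=(\ld-G)R(\ld,A)$. Taking $\ld=1$ shows that $\gamma$ vanishes on $D(A)$, and therefore $H_1(I-T_\ld)=(\ld-1)H_1R(\ld,A)$. We apply this identity to $T_\ld^ku$ and sum over $k$. By \eqref{E-Series} and \eqref{E-H}, the result is
\begin{equation}\label{E-HT}
H_\ld u=\lim_n H_1T_\ld^nu.
\end{equation}
Thus $H_\ld$ is positive, and \eqref{E-Tel} gives (B1).

Finally, $1-G$ is an isomorphism from $D(G)$, with the graph norm, onto $X$, and it maps $D(A)$ onto $\Img(I-T_1)$. So $\ker\gamma$ is the closure of $D(A)$ in the graph norm.
\end{proof}

For this boundary, $H_\ld^*$ is an isomorphism from $Z^*$ onto $\ker(\ld-(A+B)^*)$. We call $\dim Z$ the \emph{defect} of $A+B$.

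\section{Description of the Continuations}\label{S-Cont}

Throughout this section, $(Z,\gamma)$ is an exit boundary for $G$. The generator and resolvent of a continuation are denoted by $\Gt$ and $\Rt_\ld$.

\subsection{Continuations and Resolvents}
We begin with the reduction that underlies the analytic approach for Markov chains \cite{Fe,R}.

\begin{lem}\label{L-K}
The formula $\Rt_\ld=R_\ld+K_\ld H_\ld$ defines a bijection between continuations and families of operators $K_\ld:Z\to X$, $\ld>0$, such that $\ld K_\ld$ is substochastic and, for all $\ld,\mu>0$,
\begin{equation}\label{E-K}
K_\ld N_{\ld\mu}=\Gamma_{\ld\mu}K_\mu,\qquad\text{where } N_{\ld\mu}:=I-(\mu-\ld)H_\ld K_\mu.
\end{equation}
Moreover, $N_{\ld\mu}N_{\mu\nu}=N_{\ld\nu}$. In particular, $N_{\ld\mu}$ has inverse $N_{\mu\ld}$.
\end{lem}

\begin{proof}
A substochastic semigroup is a continuation if and only if $\Rt_\ld=R_\ld$ on $(\ld-G)\ker\gamma=\ker H_\ld$ for some, or equivalently all, $\ld>0$. As $H_\ld$ is surjective, this means that $\Rt_\ld=R_\ld+K_\ld H_\ld$ for a unique bounded $K_\ld$. With $(u_n)$ as in (B2), we have
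\begin{equation}\label{E-Klim}
K_\ld\xi=\lim_n\Rt_\ld u_n,
\end{equation}
so $\ld K_\ld$ is substochastic. For any family $(K_\ld)$, equation \eqref{E-H} gives
\[\Rt_\ld-\Rt_\mu-(\mu-\ld)\Rt_\ld\Rt_\mu=(K_\ld N_{\ld\mu}-\Gamma_{\ld\mu}K_\mu)H_\mu.\]
Hence the resolvent equation is equivalent to \eqref{E-K}.

Conversely, let $(K_\ld)$ be as in the statement. Then $(\Rt_\ld)$ is a pseudo-resolvent, and $\ld\Rt_\ld$ is substochastic by (B1). Since $H_\ld\to0$ strongly, $\ld\Rt_\ld\to I$ strongly. So $\Rt_\ld$ is the resolvent of a densely defined operator, which generates a substochastic semigroup by the Hille--Yosida Theorem.

For the last assertion, \eqref{E-H} gives $(\mu-\ld)H_\ld\Gamma_{\mu\nu}=(\nu-\ld)H_\ld-(\nu-\mu)H_\mu$. By \eqref{E-K} it follows that
\[N_{\ld\mu}N_{\mu\nu}=N_{\mu\nu}-(\mu-\ld)H_\ld\Gamma_{\mu\nu}K_\nu=N_{\ld\nu}.\qedhere\]
\end{proof}

Equation \eqref{E-K} is quadratic in $K$. We will solve it in terms of its linear part. An \emph{entrance law} for $G$ is a family $\eta$ of positive operators $\eta_\ld:Z\to X$ with $\eta_\ld=\Gamma_{\ld\mu}\eta_\mu$ for all $\ld,\mu>0$. The basic example is $\eta_\ld=R_\ld C$ with $C$ positive. The kernel of $\eta_\ld$ does not depend on $\ld$. The difference $\eta_\ld-\eta_\mu$ takes values in $D(G)$, and
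\[\gamma(\eta_\ld-\eta_\mu)=(\mu-\ld)H_\ld\eta_\mu\]
is positive for $\mu\geq\ld$. By \eqref{E-Mass},
\begin{equation}\label{E-Ent}
\ld\norm{\eta_\ld\xi}+\norm{\gamma(\eta_\ld-\eta_\mu)\xi}\leq\mu\norm{\eta_\mu\xi},\qquad\xi\in Z_+,\ \mu\geq\ld.
\end{equation}
Thus $\mu\norm{\eta_\mu\xi}$ increases to a limit $m_\eta(\xi)\in[0,\infty]$, which we call the \emph{mass}.

\begin{lem}\label{L-Build}
Let $\eta$ be an entrance law, and let $M_\ld$ be bounded operators on $Z$ such that
\begin{equation}\label{E-M}
M_\mu-M_\ld=\gamma(\eta_\ld-\eta_\mu),\qquad\ld\norm{\eta_\ld\xi}\leq\inp{\Psi,M_\ld\xi}
\end{equation}
for all $\ld,\mu>0$ and $\xi\in Z_+$. If every $M_\ld$ has a positive inverse, then $K_\ld=\eta_\ld M_\ld^{-1}$ defines a continuation, and $N_{\ld\mu}=M_\ld M_\mu^{-1}$.
\end{lem}

\begin{proof}
The inequality shows that $\ld K_\ld$ is substochastic. We have $N_{\ld\mu}=I-(M_\mu-M_\ld)M_\mu^{-1}=M_\ld M_\mu^{-1}$, so both sides of \eqref{E-K} equal $\eta_\ld M_\mu^{-1}$.
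\end{proof}

\subsection{Continuations and Instant Return}
The simplest continuations send the outgoing flux back to $X$ through a positive operator. Their limits account for everything.

\begin{thm}\label{T-Approx}
If $C:Z\to X$ is positive and $\norm{C}<1$, then $G+C\gamma$, with domain $D(G)$, generates a continuation $\sg{V_C}$. A semigroup $\sg{\Vt}$ is a continuation if and only if there are such operators $C_n$ with $V_{C_n}(t)\to\Vt(t)$ strongly, locally uniformly in $t$. One may take $C_n=(n-1)K_n$.
\end{thm}

\begin{proof}
By (B1), Lemma \ref{L-Build} applies to $\eta_\ld=R_\ld C$ and $M_\ld=I-H_\ld C$. The resulting resolvent is
\[R_\ld+R_\ld C(I-H_\ld C)^{-1}H_\ld=R_\ld(I-CH_\ld)^{-1}=R(\ld,G+C\gamma).\]
A semigroup which is a strong limit of continuations is substochastic. By dominated convergence its resolvent agrees with $R_1$ on $\ker H_1$, so it is a continuation.

Conversely, given a continuation, put $C_n=(n-1)K_n$. Then $\norm{C_n}\leq1-1/n$ and $I-H_1C_n=N_{1n}$. By Lemma \ref{L-K}, $K_nN_{1n}^{-1}=\Gamma_{n1}K_1$, and therefore
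\[R(1,G+C_n\gamma)=R_1+(n-1)R_nK_1H_1.\]
This converges strongly to $R_1+K_1H_1=\Rt_1$. The Trotter--Kato Theorem \cite[Theorem III.4.8]{EN} completes the proof.
\end{proof}

Approximation by instant return is due to Wang for birth and death processes; see \cite{Li}, and \cite{HG} for more general chains. The truncated boundary weights of \cite{P} play a similar role for CP-flows. Both constructions truncate the underlying space. In Theorem \ref{T-Approx} the resolvent parameter takes the place of this truncation.

\subsection{Continuations for a Finite-Dimensional Boundary}
We now assume that $\dim Z<\infty$. Continuations will be built in two steps. In the first, part of the outgoing flux is returned through an entrance law of finite mass, and part is passed to a smaller boundary.

\begin{defn}\label{D-Ret}
A return rule is a pair $(c,P)$, where $c$ is an entrance law for $G$ and $P$ is a positive projection on $Z$, such that
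\begin{equation}\label{E-Ret}
m_c(\xi)+\norm{P\xi}\leq\norm{\xi}\qquad\text{for all }\xi\in Z_+.
\end{equation}
We write $W=PZ$ and $W_+=W\cap Z_+$.
\end{defn}

\begin{lem}\label{L-Ret}
For a return rule, $F_\ld:=\lim_{\mu\to\infty}\gamma(c_\ld-c_\mu)$ exists and is positive. It satisfies $\norm{F_\ld}<1$, $F_\ld P=0$ and $\lim_{\ld\to\infty}F_\ld=0$. Put
\[R'_\ld=R_\ld+c_\ld(I-F_\ld)^{-1}H_\ld,\qquad H'_\ld=P(I-F_\ld)^{-1}H_\ld.\]
Then $R'_\ld$ is the resolvent of the generator $G'$ of a continuation, and $H'_\ld=\gamma'R'_\ld$ for an exit boundary $(W,\gamma')$ of $G'$.
\end{lem}

\begin{proof}
The operators $\gamma(c_\ld-c_\mu)$ increase with $\mu$ and are bounded by \eqref{E-Ent}, so the limit exists. Clearly $F_\ld-F_\mu=\gamma(c_\ld-c_\mu)$, whence $F_\mu\to0$. By \eqref{E-Ent} and \eqref{E-Ret},
\begin{equation}\label{E-cFP}
\ld\norm{c_\ld\xi}+\norm{F_\ld\xi}+\norm{P\xi}\leq\norm{\xi},\qquad\xi\in Z_+.
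\end{equation}
Taking $\xi\in W_+$ gives $c_\ld P=0$ and $F_\ld P=0$. If $\xi\in Z_+$ and $\norm{F_\ld\xi}=\norm{\xi}$, then $c_\ld\xi=0$. It follows that $c_\mu\xi=0$ for all $\mu$, so $F_\ld\xi=0$ and $\xi=0$. By compactness, $\norm{F_\ld}<1$.

Lemma \ref{L-Build} now applies to $c_\ld$ and $I-F_\ld$. It yields $G'$, and together with \eqref{E-H} it gives
\[H_\ld\big(I-(\mu-\ld)R'_\mu\big)=(I-F_\ld)(I-F_\mu)^{-1}H_\mu.\]
Multiplying by $P(I-F_\ld)^{-1}$, we obtain \eqref{E-H} for $H'$ and $R'$. For $u\in X_+$ and $\xi=(I-F_\ld)^{-1}H_\ld u$, inequality \eqref{E-cFP} reads $\ld\norm{c_\ld\xi}+\norm{P\xi}\leq\norm{H_\ld u}$. This proves (B1) for $G'$. Finally, let $w\in W_+$ and choose $(u_n)$ for $w$ by (B2). Since $c_1w=0$ and $F_1w=0$, we have $R'_1u_n\to0$ and $H'_1u_n\to w$.
\end{proof}

In the second step, mass leaves $W$ through an entrance law of infinite mass. An operator $S$ on $W$ is \emph{cross-positive} if $\inp{f,Sw}\geq0$ whenever $w\in W_+$, $f\in W^*_+$ and $\inp{f,w}=0$. By a theorem of Schneider and Vidyasagar \cite{SV}, this holds if and only if $e^{tS}$ is positive for all $t\geq0$.

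\begin{defn}\label{D-Ref}
A reflection rule for $(c,P)$ is a pair $(\eta,M)$, where $\eta_\ld:W\to X$ is an entrance law for $G'$ and $M$ is a linear operator on $W$, with the following properties. Put
\[\Phi_\ld=\gamma'(\eta_1-\eta_\ld),\qquad M_\ld=M+\Phi_\ld.\]
Then, for all $\ld>0$ and $w\in W_+\setminus\{0\}$,
\begin{itemize}
\item[(a)] $m_\eta(w)=\infty$,
\item[(b)] $-M_\ld$ is cross-positive,
\item[(c)] $\ld\norm{\eta_\ld w}\leq\inp{\Psi,M_\ld w}$.
\end{itemize}
\end{defn}

Note that (b) and (c) are linear inequalities in $(\eta,M)$.

To state uniqueness we need a substitute for boundary points. Consider the operators on $W$ for which every extreme ray of $W_+$ consists of eigenvectors. Since the extreme rays span $W$, these operators form a simultaneously diagonalisable algebra. It is therefore spanned by its minimal idempotents $E_1,\dots,E_r$, which sum to $I$. We call them the \emph{components} of $W$. Each extreme ray is fixed by one $E_j$ and annihilated by the others, so $0\leq E_j\leq I$. A \emph{rescaling} is an operator $\sum_jd_jE_j$ with all $d_j>0$.

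\begin{thm}\label{T-Main}
Let $(Z,\gamma)$ be a finite-dimensional exit boundary for $G$.
\begin{enumerate}
\item For every return rule $(c,P)$ and reflection rule $(\eta,M)$, the operators $M_\ld$ are invertible, and
\begin{equation}\label{E-Main}
\Rt_\ld=R_\ld+\big(c_\ld+\eta_\ld M_\ld^{-1}P\big)(I-F_\ld)^{-1}H_\ld
\end{equation}
is the resolvent of a continuation.
\item Every continuation is of this form.
\item The parameters $(c,P,\eta,M)$ and $(\hat c,\hat P,\hat\eta,\hat M)$ give the same continuation if and only if $\hat c=c$, $\ker\hat P=\ker P$ and, when $\hat PZ$ is identified with $PZ$ by means of $P$, we have $(\hat\eta,\hat M)=(\eta J,MJ)$ for a rescaling $J$.
\end{enumerate}
In particular, if $A+B$ has finite defect in Kato's Theorem, then \eqref{E-Main} lists all substochastic semigroups whose generators extend $A+B$.
\end{thm}

Formula \eqref{E-Main} can be written $\Rt_\ld=R'_\ld+\eta_\ld M_\ld^{-1}H'_\ld$. Taking $\ld=1$, we see that it amounts to a boundary condition:
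\begin{gather*}
D(\Gt)=\{g+\eta_1w: g\in D(G'),\ w\in W,\ \gamma'g=Mw\},\\
\Gt(g+\eta_1w)=G'g+\eta_1w.
\end{gather*}

The proof rests on two lemmas. The first extracts an entrance law from a continuation, and will be used once for each step.

\begin{lem}\label{L-Lim}
Let $(K_\ld)$ define a continuation. Suppose that $\mu_k\to\infty$, that $J_k$ are positive operators on $Z$, and that $N_{1\mu_k}J_k$ converges. Then $M_\ld:=\lim_kN_{\ld\mu_k}J_k$ exists for all $\ld$, and $M_\ld=N_{\ld\mu}M_\mu$. Moreover,
\begin{equation}\label{E-Lim}
\eta_\ld:=K_\ld M_\ld=\lim_k\Gamma_{\ld\mu_k}K_{\mu_k}J_k
\end{equation}
is an entrance law, and \eqref{E-M} holds.
\end{lem}

\begin{proof}
The assertions about $M_\ld$ and the equality in \eqref{E-Lim} follow from Lemma \ref{L-K}. The limit in \eqref{E-Lim} shows that $\eta_\ld$ is positive and that $\eta_\ld=\Gamma_{\ld\mu}\eta_\mu$. Next,
\[M_\mu-M_\ld=(I-N_{\ld\mu})M_\mu=(\mu-\ld)H_\ld\eta_\mu=\gamma(\eta_\ld-\eta_\mu).\]
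For $\zeta\in Z_+$ and $\mu\geq\ld$, inequality \eqref{E-Mass} with $v=K_\mu\zeta$ gives
\[\ld\norm{\Gamma_{\ld\mu}K_\mu\zeta}\leq\norm{\zeta}-(\mu-\ld)\norm{H_\ld K_\mu\zeta}=\inp{\Psi,N_{\ld\mu}\zeta}.\]
Take $\zeta=J_k\xi$ and $\mu=\mu_k$, and let $k\to\infty$.
\end{proof}

The limit $M_\ld$ determines $K_\ld$ only if it is invertible. This could fail if $N_{1\mu}$ decayed at different rates in different directions. The second lemma is the key to the theorem, as it shows that there is just one rate on each component.

\begin{lem}\label{L-Rate}
Let $(M_\ld)_{\ld\geq1}$ be operators on a finite-dimensional abstract state space $W$ with components $E_j$. Suppose that $M_\mu-M_\ld$ is positive for $\mu\geq\ld$, that each $-M_\ld$ is cross-positive, and that $\ell_j(\ld):=\norm{M_\ld E_j}$ is unbounded for each $j$. Then, as $\ld\to\infty$,
\[\frac{M_\ld E_j}{\ell_j(\ld)}\to E_j\qquad\text{and}\qquad\frac{E_jM_\ld}{\ell_j(\ld)}\to E_j.\]
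In particular, $M_\ld$ is invertible for large $\ld$.
\end{lem}

\begin{proof}
The norm of $(M_\ld-M_1)E_j$ increases with $\ld$, so $\ell_j(\ld)\to\infty$. Let $S$ be a cluster point of $M_\ld E_j/\ell_j(\ld)$ as $\ld\to\infty$. Then $S$ is positive, $\norm{S}=1$ and $S=SE_j$. If $f,w\geq0$ and $\inp{f,w}=0$, then $\inp{f,E_jw}=0$, because $0\leq E_jw\leq w$. Hence $\inp{f,M_\ld E_jw}\leq0$. As $S$ is positive, we conclude that $\inp{f,Sw}=0$.

Let $w$ be an exposed point of the compact convex set $\{v\in W_+:\norm{v}=1\}$. There is $f\in W^*_+$ whose zero set in $W_+$ is the ray through $w$. By the previous paragraph, $Sw$ lies on this ray, that is, $Sw=\inp{\Psi,Sw}w$. By Straszewicz's Theorem \cite[Theorem 18.6]{Ro}, every extreme point is a limit of exposed points. So this identity holds at all extreme points, and $S$ is a linear combination of the components. Since $S=SE_j$ is positive and has norm one, $S=E_j$. This proves the first limit. Summing over $j$ gives $M_\ld\sum_jE_j/\ell_j(\ld)\to I$, which proves invertibility.

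If $i\neq j$ and $f,w\geq0$, then the positive functional $E_i^*f$ vanishes at $E_jw$. Hence $E_iM_1E_j\leq E_iM_\ld E_j\leq0$. The off-diagonal blocks of $M_\ld$ are thus bounded. So $E_jM_\ld-M_\ld E_j$ is bounded, and the second limit follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Main}]
Statements about reflection rules are trivial when $W=\{0\}$, so we assume $W\neq\{0\}$ when proving them.

(i) Let $\epsilon_\ld$ be the minimum of $\ld\norm{\eta_\ld w}$ over unit vectors $w\in W_+$. By (a), $\epsilon_\ld>0$. The continuous functions $w\mapsto\ld\norm{\eta_\ld w}$ increase to $\infty$ on this compact set, so $\epsilon_\ld\to\infty$. By (b), $e^{-tM_\ld}$ is positive, and then (c) gives $\norm{e^{-tM_\ld}}\leq e^{-t\epsilon_\ld}$. Therefore
\begin{equation}\label{E-Inv}
M_\ld^{-1}=\int_0^\infty e^{-tM_\ld}\,dt\geq0,\qquad\lim_{\ld\to\infty}M_\ld^{-1}=0.
\end{equation}
Lemma \ref{L-Build}, applied to $G'$ and $(W,\gamma')$, shows that \eqref{E-Main} is the resolvent of a substochastic semigroup. It agrees with $R_\ld$ on $\ker H_\ld$, so the semigroup is a continuation.

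(ii) Let $(K_\ld)$ define a continuation. We first find the return rule. For $\mu\geq\ld$ the operator $I-N_{\ld\mu}$ is substochastic, so we can choose $\mu_k\to\infty$ such that $N_{1\mu_k}$ converges. Lemma \ref{L-Lim} with $J_k=I$ gives operators $N_\ld=\lim_kN_{\ld\mu_k}$ and an entrance law $c_\ld=K_\ld N_\ld$, with
\begin{equation}\label{E-N}
N_\ld=N_{\ld\mu}N_\mu,\quad N_\mu-N_\ld=\gamma(c_\ld-c_\mu),\quad\ld\norm{c_\ld\xi}\leq\inp{\Psi,N_\ld\xi}
\end{equation}
for $\xi\in Z_+$. The operators $I-N_\ld$ are positive and decrease with $\ld$, so they converge to a positive operator $P$. Letting $\mu=\mu_k\to\infty$ in the first identity gives $N_\ld=N_\ld(I-P)$, that is, $N_\ld P=0$. Letting $\ld\to\infty$ then gives $P^2=P$. The inequality in \eqref{E-N} becomes \eqref{E-Ret} as $\ld\to\infty$. Thus $(c,P)$ is a return rule.

The second identity in \eqref{E-N} gives $N_\ld=I-F_\ld-P$. Hence $K_\ld(I-F_\ld)=c_\ld+K_\ld P$, and so
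\[\Rt_\ld=R'_\ld+K'_\ld H'_\ld,\qquad K'_\ld:=K_\ld|_W.\]
Our semigroup is therefore also a continuation for $G'$ and $(W,\gamma')$. Let $N'_{\ld\mu}$ be the corresponding operators on $W$. Since $N_1P=0$ and $F_1P=0$,
\[I-N'_{1\mu_k}=P(I-F_1)^{-1}(I-N_{1\mu_k})|_W\to I.\]
In other words, $N'_{1\mu_k}\to0$.

We now find the reflection rule. As $N'_{1\mu_k}$ is invertible, we can define rescalings
\[J_k=\sum_j\norm{N'_{1\mu_k}E_j}^{-1}E_j.\]
The operators $N'_{1\mu_k}J_k$ are bounded, and after passing to a subsequence they converge. Lemma \ref{L-Lim}, applied to $G'$, gives operators $M_\ld$ on $W$ and an entrance law $\eta_\ld=K'_\ld M_\ld$. With $M=M_1$, we have $M_\ld=M+\Phi_\ld$, and (c) holds. Moreover,
\begin{equation}\label{E-Cross}
-M_\ld=\lim_k\big((\mu_k-\ld)H'_\ld K'_{\mu_k}J_k-J_k\big).
\end{equation}
The first term is positive for large $k$, and $-J_k$ is cross-positive. This proves (b).

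By construction $\norm{M_1E_j}=1$, while $M_1E_j=N'_{1\mu_k}M_{\mu_k}E_j$. It follows that $\norm{M_{\mu_k}E_j}\to\infty$ for each $j$. By Lemma \ref{L-Rate}, $M_\mu$ is invertible for large $\mu$. Hence so is every $M_\ld=N'_{\ld\mu}M_\mu$, and $K'_\ld=\eta_\ld M_\ld^{-1}$. This gives \eqref{E-Main}.

It remains to check (a). If $w\in W_+$ and $m_\eta(w)<\infty$, then $M_{\mu_k}w$ is bounded by \eqref{E-Ent}. Then $M_1w=N'_{1\mu_k}M_{\mu_k}w\to0$, so $w=0$.

(iii) Let the continuation be given by \eqref{E-Main}, and put $K'_\ld=\eta_\ld M_\ld^{-1}$. Since $R_\ld\leq R'_\ld$, we have $0\leq\Gamma_{\ld\mu}\eta_\mu\leq\eta_\ld$ for $\mu\geq\ld$. Using \eqref{E-Inv} and $F_\mu\to0$, we obtain
\[\Gamma_{\ld\mu}K_\mu=\big(c_\ld+\Gamma_{\ld\mu}\eta_\mu M_\mu^{-1}P\big)(I-F_\mu)^{-1}\to c_\ld\qquad(\mu\to\infty).\]
So the continuation determines $c$. It therefore determines $F_\ld$, $G'$ and $K'_\ld P=K_\ld(I-F_\ld)-c_\ld$.

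The operator $K'_\ld$ is injective. Indeed, if $K'_\ld w=0$, then $w=N'_{\mu\ld}w=M_\mu M_\ld^{-1}w$ for all $\mu$, so $M_\ld^{-1}w=M_\mu^{-1}w\to0$. Thus $\ker P$ is determined as well.

If $\ker\hat P=\ker P$, then $P:\hat PZ\to PZ$ and $\hat P:PZ\to\hat PZ$ are mutually inverse substochastic maps. Under this identification the two return rules have the same $H'_\ld$. So if the continuations coincide, they have the same $K'_\ld$ and $N'_{\ld\mu}$. By Lemma \ref{L-Build}, $J:=M_\ld^{-1}\hat M_\ld$ is then independent of $\ld$, and $\hat\eta=\eta J$. By (a) and (c), Lemma \ref{L-Rate} applies to both $(M_\ld)$ and $(\hat M_\ld)$. It gives
\[\frac{E_j\hat M_\ld}{\norm{M_\ld E_j}}\to E_jJ\neq0,\qquad\frac{E_j\hat M_\ld}{\|\hat M_\ld E_j\|}\to E_j.\]
Hence $E_jJ$ is a positive multiple of $E_j$, and $J$ is a rescaling. The converse is clear, since $J$ cancels in \eqref{E-Main}.
\end{proof}

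For Markov chains, the components of $W$ are points, and Theorem \ref{T-Main} is a form of the results in \cite{R,Wi,Ch,Dy}. In particular, the distinction between finite and infinite entrance mass comes from that theory. The projection $P$ is the counterpart of the boundary expectation, introduced in \cite{JMP1} for CP-flows of index zero. Inverses of conditionally negative maps, which correspond to our $M_\ld^{-1}$, occur in \cite{J,JMP2}, and the use of rescaled limits is in the spirit of \cite{JMP2}. Lemma \ref{L-Rate} is what allows us to dispense with commutativity and purity.

We close this section with two consequences in which $Z$ may have any dimension.

\begin{cor}\label{C-Rank}
For every closed subspace $Z_0\subseteq\ker\Psi$ of $Z$, the quotient $Z/Z_0$, ordered by the closure of the image of $Z_+$, is an exit boundary for $G$. The continuations for which $\Rt_1-R_1$ has finite rank are exactly those given by Theorem \ref{T-Main} for the finite-dimensional quotients of this kind.
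\end{cor}

\begin{proof}
Let $q$ be the quotient map. Since $\Psi$ factors through $q$, the norm of positive elements is preserved by $q$. So $Z/Z_0$ is an abstract state space, and $q\gamma$ satisfies (B1). A diagonal argument gives (B2). A continuation for $q\gamma$ is a continuation for $\gamma$, and the rank of $\Rt_1-R_1$ is at most $\dim Z/Z_0$. Conversely, if $K_1$ has finite rank, take $Z_0=\ker K_1\cap\ker\Psi$.
\end{proof}

\begin{cor}
If the semigroup in Kato's Theorem is dishonest, then some extension $\Gt$ of $A+B$ with $D(\Gt)\not\subseteq D(G)$ generates a substochastic semigroup. Thus the extensions in Theorem \ref{T-Wong} are never the only ones.
\end{cor}

\begin{proof}
We pass to the boundary $Z/\ker\Psi=\R$. By (B2), there are $u_n\in X_+$ with $\norm{u_n}\to1$ such that $\sum\norm{R_1u_n}$ and $\sum(\norm{u_n}-H_1u_n)$ converge. Then $\eta_\ld=\sum R_\ld u_n$ is an entrance law of infinite mass. By \eqref{E-H} and (B1), the numbers $M_\ld=\sum(\norm{u_n}-H_\ld u_n)$ are finite and satisfy \eqref{E-M}. So $K_\ld=\eta_\ld/M_\ld$ defines a continuation. If $D(\Gt)\subseteq D(G)$, then $\eta_1=R_1u$ for some $u\in X$. But then $\eta_\ld=R_\ld u$, which has finite mass.
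\end{proof}

\section{Quantum Dynamical Semigroups and Exit Boundaries}\label{S-Q}

We now show that two classes of quantum dynamical semigroups are continuations. A \emph{quantum state space} is the self-adjoint part $X$ of the predual of a $W^*$-algebra. We write $X^{(k)}$ for the space associated with the $k\times k$ matrices over that algebra, and we let operators act on it entrywise. An operator is completely positive if it is positive for every $k$. The main example is the space $\Ts(\Hb)$ of self-adjoint trace class operators on a Hilbert space $\Hb$. The contractive quantum dynamical semigroups on $\loph$ are the adjoints of the completely positive substochastic semigroups on $\Ts(\Hb)$.

\begin{defn}
An exit boundary is completely positive if $X$ and $Z$ are quantum state spaces, all $R_\ld$ and $H_\ld$ are completely positive, and the following holds.
\begin{itemize}
\item[(B3)] For every $k$ and $\xi\in Z^{(k)}_+$ there are $u_n\in X^{(k)}_+$ with $R_1u_n\to0$ and $H_1u_n\to\xi$.
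\end{itemize}
\end{defn}

For such a boundary, \eqref{E-Klim} holds at every matrix level. Hence \emph{a continuation is completely positive if and only if all $K_\ld$ are}. In particular, the proof of Theorem \ref{T-Approx} shows that the completely positive continuations are the limits of the semigroups $\sg{V_C}$ with $C$ completely positive.

We will use the theorem of Choi and Effros \cite[Theorem 3.1 and its proof]{CE} in the following form. The range of a completely positive contractive projection $\mathbb{E}$ on a unital $C^*$-algebra, with its inherited norm, involution and matrix order, is a $C^*$-algebra for the product $\mathbb{E}(xy)$. If $\mathbb{E}$ is not unital, one applies the unital case to $(x,t)\mapsto(\mathbb{E}x+t(1-\mathbb{E}1),t)$, where $t\in\C$.

\subsection{Lindblad Equations}
Let $Y$ generate a contraction semigroup on $\Hb$, and let $L_l:D(Y)\to\Hb$ satisfy $2\operatorname{Re}\inp{u,Yu}+\sum_l\norm{L_lu}^2\leq0$. For $x\in\loph$ and $u,v\in D(Y)$, put
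\[\Upsilon(x)[v,u]=\inp{v,xYu}+\inp{Yv,xu}+\sum_l\inp{L_lv,xL_lu}.\]
The Lindblad equation for a contractive quantum dynamical semigroup $\sg{\mathcal{T}}$ is
\begin{equation}\label{E-Lind}
\inp{v,(\mathcal{T}(t)x)u}=\inp{v,xu}+\int_0^t\Upsilon(\mathcal{T}(s)x)[v,u]\,ds.
\end{equation}
Following Davies \cite{D}, Wong defines operators $A,B$ on $X=\Ts(\Hb)$ with these properties \cite[Proposition 5.13, Lemmas 5.19 and 6.12]{W}. They satisfy the hypotheses of Theorem \ref{T-Kato}. Equation \eqref{E-Lind} holds if and only if the predual generator extends $A+B$. The adjoint of $T_\ld$ is the completely positive map $Q_\ld$ given by
\begin{equation}\label{E-Q}
\inp{v,Q_\ld(x)u}=\sum_l\int_0^\infty e^{-\ld s}\inp{L_le^{sY}v,xL_le^{sY}u}\,ds.
\end{equation}

\begin{prop}\label{P-Lind}
For these $A$ and $B$, the boundary of Proposition \ref{P-Kato} is completely positive, with $W^*$-algebra $\mathcal{N}=\ker(I-Q_1)$. The solutions of \eqref{E-Lind} are the adjoints of its completely positive continuations.
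\end{prop}

\begin{proof}
Since $Q_1$ is normal, any pointwise weak$^*$ cluster point of its Ces\`aro means is a completely positive contractive projection onto $\mathcal{N}$. So $\mathcal{N}$ is a $C^*$-algebra. It is the dual of the complexification of $Z$, and hence a $W^*$-algebra, with $H_1^*$ the inclusion in $\loph$. The predual cone $Z^{(k)}_+$ and the closure of $H_1X^{(k)}_+$ have the same dual cone, so they coincide.

By \eqref{E-Series} and \eqref{E-HT}, $R_\ld$ and $H_\ld$ are completely positive. For $\xi=H_1u$ with $u\in X^{(k)}_+$, the sequence $u_n=T_1^nu$ satisfies (B3), and a diagonal argument covers the closure. The last assertion follows from Proposition \ref{P-Kato}.
\end{proof}

\subsection{CP-Flows}
Let $\Kb$ be a separable Hilbert space, let $\Hb=L^2(0,\infty;\Kb)$, and let $\sg{U}$ be the right shift. A \emph{CP-flow over} $\Kb$ is a contractive quantum dynamical semigroup on $\loph$ such that $(\mathcal{T}(t)x)U(t)=U(t)x$ for all $x$ and $t$ \cite{P}. Let $G$ generate the semigroup $\rho\mapsto U(t)^*\rho U(t)$ on $\Ts(\Hb)$. Define $H_\ld:\Ts(\Hb)\to\Ts(\Kb)$ by
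\[((H_\ld^*y)f)(s)=e^{-\ld s}yf(s),\qquad y\in\mathcal{L}(\Kb).\]

\begin{prop}\label{P-Flow}
The operators $H_\ld$ make $Z=\Ts(\Kb)$ a completely positive exit boundary for $G$. The CP-flows over $\Kb$ are the adjoints of its completely positive continuations.
\end{prop}

\begin{proof}
The operator $R_\mu^*H_\ld^*y$ is multiplication by $\int_0^se^{-\mu t}e^{-\ld(s-t)}\,dt\;y$, which gives \eqref{E-H}. Similarly, $\ld R_\ld^*1+H_\ld^*1=1$, which gives (B1). For (B2) and (B3), take $u_n=\roo{f_n}{f_n}\otimes\xi$ with unit vectors $f_n\in L^2(0,1/n)$.

Powers' resolvent formula (\cite{P}, see \cite[Section 2.2]{JMP1}) expresses $\Rt_1\rho-R_1\rho$, for any CP-flow, as a linear function of $H_1\rho$. So the predual semigroup of a CP-flow is a continuation.

Conversely, let $\sg{\Vt}$ be a completely positive continuation with adjoint $\sg{\mathcal{T}}$. Let $f\in C_c^\infty((0,\infty);\Kb)$ and $\rho_t=\roo{U(t)f}{U(t)f}$. Then $\rho_t\in D(G)$, $\frac{d}{dt}\rho_t=-G\rho_t$, and $\gamma\rho_t=\lim_{\ld\to\infty}\ld H_\ld\rho_t=0$. Hence $\Vt(t)\rho_t$ is constant in $t$. It follows that $U(t)^*(\mathcal{T}(t)x)U(t)=x$. If $x$ is unitary, then $(\mathcal{T}(t)x)U(t)$ is a contraction whose composition with $U(t)^*$ is isometric. Its range therefore lies in that of $U(t)$, and it equals $U(t)x$. The unitaries span $\loph$, so $\sg{\mathcal{T}}$ is a CP-flow.
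\end{proof}

\section{Applications in Quantum Dynamical Semigroups}\label{S-App}

In the completely positive case, conditions (b) and (c) of Definition \ref{D-Ref} can be solved for $M$. Let $(Z,\gamma)$ be a finite-dimensional completely positive boundary. Let $(c,P)$ be a return rule in which $P$ and all $c_\ld$ are completely positive. Then $F_\ld$, $R'_\ld$ and $H'_\ld$ are completely positive too.

The Choi--Effros Theorem, applied to $P^*$, identifies $W$ with the self-adjoint part of a direct sum of matrix algebras $\bigoplus_j\C^{n_j\times n_j}$. This identification preserves the matrix order and takes $\Psi$ to the trace. The components $E_j$ are the projections onto the summands. Indeed, if every pure state is an eigenvector of an operator, then the eigenvalue is constant on the connected set of pure states of each summand.

We recall the normal form of Gorini, Kossakowski and Sudarshan \cite{GKS}. For each pair $(i,j)$, choose a basis $(v_\alpha)$ of the $n_i\times n_j$ matrices. When $i=j$, let it consist of the identity $v_0$ and traceless matrices. The $(i,j)$ block of a linear operator $S$ on $W$ has a unique representation
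\[w\mapsto\sum_{\alpha,\beta}s_{\alpha\beta}\,v_\alpha wv_\beta^*\]
with $(s_{\alpha\beta})$ Hermitian. By Choi's Theorem \cite{C}, $S$ is completely positive if and only if all these matrices are positive semidefinite.

Let $S^\circ$ be obtained from $S$ by deleting, in the diagonal blocks, the terms which contain $v_0$. The map $S\mapsto S^\circ$ is a linear projection and preserves complete positivity. Its kernel consists of the maps $w\mapsto aw+wa^*$ with $a$ block diagonal, and so includes all rescalings. We have
\begin{equation}\label{E-GKS}
e^{tS}\text{ completely positive for all }t\geq0\iff S^\circ\text{ completely positive}.
\end{equation}
One implication follows from $S^\circ=\lim_{t\downarrow0}t^{-1}(e^{tS})^\circ$, and the other from the Lie product formula.

Let $\eta$ be a completely positive entrance law for $G'$, and put
\[\delta_\ld(w)=\ld\inp{\Psi,\eta_\ld w}-\Tr(\Phi_\ld w).\]
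For $\ld\geq1$, the functional $\delta_\ld$ is positive and increases with $\ld$, by \eqref{E-Ent}. Likewise $\Phi^\circ_\ld$ increases from $\Phi_1^\circ=0$ in the completely positive order. We call $\eta$ \emph{admissible} if it satisfies (a) and both families are bounded for $\ld\geq1$. In that case we denote their limits by $\delta_\infty$ and $\Phi_\infty^\circ$, and we define
\[M^\eta w=\tfrac12(bw+wb)-\Phi^\circ_\infty w,\]
where $b\in W$ is determined by $\Tr(bw)=\delta_\infty(w)+\Tr(\Phi_\infty^\circ w)$.

\begin{thm}\label{T-CP}
The completely positive continuations for a finite-dimensional completely positive exit boundary are exactly those given by \eqref{E-Main} with $M=M^\eta-\G$, where
\begin{enumerate}
\item $(c,P)$ is a completely positive return rule,
\item $\eta$ is an admissible completely positive entrance law for $G'$,
\item $\G$ generates a completely positive substochastic semigroup on $W$, and is otherwise arbitrary.
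\end{enumerate}
The continuation determines $c$ and $\ker P$, and it determines $(\eta,\G)$ up to replacement by $(\eta J,\G J)$ with $J$ a rescaling.
\end{thm}

\begin{proof}
Let $\eta$ be completely positive and satisfy (a), and let $M$ be an operator on $W$. Consider the condition
\begin{equation}\label{E-CPc}
-M^\circ-\Phi_\ld^\circ\text{ is completely positive and }\delta_\ld(w)\leq\Tr(Mw),
\end{equation}
for all $\ld>0$ and $w\in W_+$. It forces $\eta$ to be admissible. For admissible $\eta$, the operator $\G=M^\eta-M$ satisfies
\[\G^\circ=-M^\circ-\Phi^\circ_\infty,\qquad\Tr(\G w)=\delta_\infty(w)-\Tr(Mw).\]
By monotonicity and \eqref{E-GKS}, condition \eqref{E-CPc} is therefore equivalent to (ii) and (iii) together.

Suppose that (i)--(iii) hold. By \eqref{E-CPc} and \eqref{E-GKS}, $e^{-tM_\ld}$ is completely positive and (c) holds. So $(\eta,M)$ is a reflection rule, and $M_\ld^{-1}$ is completely positive by \eqref{E-Inv}. Thus \eqref{E-Main} defines a completely positive continuation.

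Conversely, suppose that all $K_\ld$ are completely positive, and follow the proof of Theorem \ref{T-Main}(ii). The operators $c_\ld$ are completely positive by \eqref{E-Lim}, and so is
\[P=\lim_{\ld\to\infty}\lim_k(\mu_k-\ld)H_\ld K_{\mu_k}.\]
The rescalings $J_k$ are completely positive, so $\eta$ is completely positive by \eqref{E-Lim} for $G'$. Since $J_k^\circ=0$, equation \eqref{E-Cross} shows that $-M_\ld^\circ$ is completely positive. Together with (c), this is \eqref{E-CPc}.

The last assertion follows from Theorem \ref{T-Main}(iii), because $M^{\eta J}=M^\eta J$.
\end{proof}

Combining this with Propositions \ref{P-Lind} and \ref{P-Flow}, we obtain the two applications announced in the introduction.

\begin{cor}\label{C-App}
If $\dim\ker(I-Q_1)<\infty$, then Theorem \ref{T-CP} lists all contractive quantum dynamical semigroups satisfying \eqref{E-Lind}. For every finite $p$, it also lists all CP-flows over $\C^p$.
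\end{cor}

The first statement contains the uniqueness criterion \cite[Proposition 6.11]{W}. The second extends the construction in \cite{JMP2} from $q$-pure flows to all flows. It describes the flows themselves, and we make no claim about their classification up to cocycle conjugacy.

We end with an example which shows the role of $\G$. It is a quantum birth process of the kind considered in \cite{D,SHW}, with an internal degree of freedom added.

\begin{eg}
Let $\Hb=\ell^2\otimes\Kb$, let $(e_n)_{n\geq0}$ be the standard basis of $\ell^2$, and put $q_n=4^n$. We take a single operator $L_1$, and define
\[Y(e_n\otimes v)=-\tfrac12q_n\,e_n\otimes v,\qquad L_1(e_n\otimes v)=\sqrt{q_n}\,e_{n+1}\otimes v.\]
In terms of matrices with entries in $\mathcal{L}(\Kb)$, equation \eqref{E-Q} reads
\[(Q_\ld x)_{nm}=\frac{2\sqrt{q_nq_m}}{2\ld+q_n+q_m}\,x_{n+1,m+1}.\]
For $n\neq m$ the coefficient is at most $4/5$, so bounded fixed points are diagonal. They are given by $x_{nn}=h_\ld(n)y$, where $y\in\mathcal{L}(\Kb)$ and $h_\ld(n)=\prod_{k\geq n}q_k/(\ld+q_k)$. Hence $Z=\Ts(\Kb)$, and the defect is $(\dim\Kb)^2$. By \eqref{E-HT}, $H_\ld\rho=\sum_nh_\ld(n)\rho_{nn}$. Equality holds in \eqref{E-Tel} and in (B1).

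Let $R^0_\ld$ be the minimal resolvent for $\Kb=\C$. Since $1-h_\ld(n)\leq\ld\sum_{k\geq n}4^{-k}$, the series
\[s_\ld=\sum_nR^0_\ld\roo{e_n}{e_n},\qquad\theta_\ld=\sum_n(1-h_\ld(n))=\ld\Tr s_\ld\]
converge, and $\theta_\ld\to\infty$. The entrance law $\eta_\ld\xi=s_\ld\otimes\xi$ satisfies $\gamma(\eta_\ld-\eta_\mu)=(\theta_\mu-\theta_\ld)I$.

Suppose first that $\dim\Kb<\infty$, and take $c=0$ and $P=I$. Then $\eta$ is admissible and $M^\eta=\theta_1I$. Theorem \ref{T-CP} gives the solutions
\begin{equation}\label{E-Eg}
\Rt_\ld\rho=R_\ld\rho+s_\ld\otimes R(\theta_\ld,\G)H_\ld\rho.
\end{equation}
For instance, $\G$ may be $\xi\mapsto-i[h,\xi]$ for a Hamiltonian $h$ on $\Kb$. The internal state then evolves on the boundary, although neither $Y$ nor $L_1$ acts on it.

Now let $\dim\Kb=\infty$, and let $\G$ generate any completely positive substochastic semigroup on $\Ts(\Kb)$. Put $K_\ld=\eta_\ld R(\theta_\ld,\G)$. Then $\ld K_\ld$ is completely positive and substochastic, and $N_{\ld\mu}=I-(\theta_\mu-\theta_\ld)R(\theta_\mu,\G)$. The resolvent equation for $\G$ gives \eqref{E-K}. So \eqref{E-Eg} still defines a solution of \eqref{E-Lind}, and different generators $\G$ give different solutions. A list of the solutions of this one equation would thus contain a description of all such generators, which is posed as an open problem in \cite{SHW}.
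\end{eg}

\end{document}
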